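\documentclass{amsproc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\S{\mathbb{S}}
\def\cN{\mathcal{N}}
\def\cE{\mathcal{E}}
\def\ep{\varepsilon}
\def\Area{\operatorname{Area}}
\numberwithin{equation}{section}

\begin{document}

\title[Cone metrics and surfaces of constant curvature]{Spherical cone metrics and isolated singularities of surfaces of constant curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{53C42, 53A05, 53C45, 35J96}
\keywords{Isolated singularities, isometric immersions, spherical cone metrics, peaked spheres, Monge-Amp\`ere equation.}

\begin{abstract}
We prove that for every $n\geq 3$ there is a metric of curvature one on $\S^2$ with $n$ conical singularities whose regular part has no isometric immersion into $\R^3$. Only one cone angle exceeds $2\pi$, and it can be taken arbitrarily close to $2\pi$. This settles in the negative the realization problem of G\'alvez, Hauswirth and Mira, whose answer is affirmative for $n\leq 2$. We also answer their uniqueness question: for every $n\geq 3$ there are non-congruent closed convex surfaces of curvature one with $n$ isolated singularities whose second fundamental forms define the same conformal structure.
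\end{abstract}
\maketitle

\section{Introduction}

This paper deals with two global questions about surfaces of constant Gaussian curvature $K=1$ in $\R^3$ that are regular except at finitely many points. One concerns the first fundamental form, and the other the conformal class of the second fundamental form. Both were posed by G\'alvez, Hauswirth and Mira at the end of \cite{GHM}.

Our main objective is the first question, a singular version of the Weyl problem. A \emph{spherical cone metric} on a compact surface is a Riemannian metric of curvature one, defined off a finite set of \emph{cone points}, that has the form $dr^2+(\theta/2\pi)^2\sin^2 r\,dt^2$, $t\in\R/2\pi\Z$, around each of them. The number $\theta\neq 2\pi$ is the \emph{cone angle}. The problem asks whether every spherical cone metric on $\S^2$ is induced by an immersion of its regular part into $\R^3$.

The answer is affirmative when all cone angles are less than $2\pi$, by the theorems of Alexandrov and Pogorelov \cite{Al,Po}. Larger angles can be produced by letting the surface wind several times around a singular point. In this way Wei \cite{We1} realized every metric with two cone points, and he later classified the immersions of the rotational ones \cite{We2}. We show that the answer is negative in all the remaining cases $n\geq 3$, and that the bound $2\pi$ cannot be relaxed, even at a single point.

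\begin{theorem}\label{th1}
For every $n\geq 3$ and $\eta>0$ there is a spherical cone metric on $\S^2$ with exactly $n$ cone points, one of angle in $(2\pi,2\pi+\eta)$ and the others of angle less than $2\pi$, whose regular part has no isometric immersion into $\R^3$. For $n=3$ the angles can be taken to be
$$\alpha,\qquad \alpha,\qquad 2\pi+1.99\,\alpha$$
for any sufficiently small $\alpha>0$.
\end{theorem}

Immersions are smooth, and no condition is imposed on them at the cone points. Theorem \ref{th1} follows from an obstruction that involves only one singularity.

\begin{theorem}\label{th2}
There is $\ep_0>0$ with the following property. Let $X$ be a compact surface with a spherical cone metric, made of two rotationally symmetric tubes of length $3$ attached to a core that contains the only cone point $p$ (see Definition \ref{deftube}). If the area of $X$ and the diameter of the core are at most $\ep_0$, then $X\setminus\{p\}$ has no isometric immersion into $\R^3$.
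\end{theorem}

Our second objective concerns \emph{peaked spheres}. These are closed convex surfaces that are smooth with $K=1$ except at finitely many singular points, the \emph{peaks}. The second fundamental form turns the regular part into a Riemann surface, the \emph{extrinsic conformal structure}. For $n\geq 3$, both the peaked spheres with $n$ peaks and their possible conformal structures depend on $3n-6$ parameters. Problem 1 of \cite{GHM} asks whether the conformal structure determines the surface. It does for $n=2$, by the formulas in \cite[Section 2]{GHM}.

\begin{theorem}\label{th3}
For every $n\geq 3$ there are two peaked spheres with exactly $n$ peaks that have the same extrinsic conformal structure and different areas.
\end{theorem}

By the correspondence in \cite[Section 5]{GHM}, uniqueness therefore fails in the Neumann problem for harmonic diffeomorphisms from a circular domain into $\S^2$. The case in which the boundary circles are instead collapsed to points of $\S^2$ was studied by Alarc\'on and Souam \cite{AS}. Problem 1 of \cite{GHM} also asks which circular domains occur, and we do not answer that part.

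Our starting point is the method used by G\'alvez, Jim\'enez and Mira \cite{GJM} to classify embedded isolated singularities (see also \cite{GHM,GJM2}). In conformal parameters for the second fundamental form, the singular point opens up into a boundary curve. The degeneration of the immersion is then measured by a positive solution $\omega$ of an equation of sinh-Gordon type, and the sign of $\omega$ forces the limit unit normal to be strictly convex. We use this positivity globally. In parameters that are asymptotically conformal, the point $p$ of Theorem \ref{th2} opens up into slits in a strip. The slits must leave a window of length $\pi$, and the resulting domain is too large to carry a positive solution of the equation.

Section \ref{secprel} contains three preliminary lemmas. Theorem \ref{th2} is proved in Section \ref{sectube} by a compactness argument, so $\ep_0$ is not explicit. Theorem \ref{th1} is deduced in Section \ref{secex}. In Section \ref{secpeak}, which is independent of Sections \ref{secprel}--\ref{secex}, we compare the boundary curves into which the peaks open up, and prove Theorem \ref{th3}. Discs of positive, non-constant curvature with no isometric immersion into $\R^3$ have been known since \cite{GR}. Those examples have no analogue for $K=1$, since a disc of curvature one develops into $\S^2$.

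\section{Isolated singularities of surfaces with $K=1$: preliminaries}\label{secprel}

{\bf Convention:} In this section and the next one we use the following notation.
\begin{itemize}
\item $X$ is a compact connected surface with boundary. It carries a spherical cone metric $g$ with a single cone point $p$, which is an interior point.
\item $\psi:X\setminus\{p\}\to\R^3$ is an isometric immersion. Being $1$-Lipschitz, it extends continuously to $p$, and we assume $\psi(p)=0$.
\item $N$ is the unit normal for which $II=\langle d\psi,dN\rangle$ is positive definite. Thus $\nabla^2\psi=-II\,N$, the determinant of $II$ with respect to $g$ is one, and $N$ is an area preserving local diffeomorphism into $\S^2$.
\end{itemize}

The first lemma says that if the area is small, every tangent plane passes close to some boundary point. The singularity does not interfere. The reason is the convexity of the Legendre transform, which is also what lies behind the convexity of the limit gradient in \cite[Section 4]{GJM}.

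\begin{lemma}\label{lemlift}
Let $U$ be an open set whose closure lies in the interior of $X$, with $p\notin\partial U$. Assume that $\Area(U)<\pi(1-\cos\tau_0)$ for some $\tau_0\in(0,\pi/2)$. Then for every $x\in U\setminus\{p\}$ there is $y\in\partial U$ such that
$$|\langle\psi(y)-\psi(x),N(x)\rangle|\leq \tan\tau_0\,|\psi(y)-\psi(x)|.$$
\end{lemma}

\begin{proof}
Put $\nu=N(x)$. For a unit vector $\xi\perp\nu$, let $\gamma_\xi:[0,\tau_\xi)\to U\setminus\{p\}$ be the maximal lift by $N$, starting at $x$, of the arc $\cos\tau\,\nu+\sin\tau\,\xi$, $0\leq\tau<\tau_0$. These lifts define a smooth section of $N$ over an open star-shaped subset of $\S^2$. A section is injective and preserves area. Hence the set of $\xi$ with $\tau_\xi=\tau_0$ has length less than $\pi$, and we can choose $\xi$ with $\tau_\xi<\tau_0$ and $\tau_{-\xi}<\tau_0$.

Join the two lifts into a curve $\gamma(\tau)$, $-\tau_{-\xi}<\tau<\tau_\xi$. By maximality, each end of $\gamma$ leaves every compact subset of $U\setminus\{p\}$. So it either converges to $p$ or accumulates at a point of $\partial U$. Along $\gamma$ we have $\xi=\sin\tau\,N+\cos\tau\,N'$ and $\nu=\cos\tau\,N-\sin\tau\,N'$. Therefore
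$$\langle\psi',\xi\rangle=\cos\tau\,\langle\psi',N'\rangle>0,\qquad \langle\psi',\nu\rangle=-\tan\tau\,\langle\psi',\xi\rangle .$$
By the first formula, the two ends cannot both converge to $p$. Thus one of them accumulates at some $y\in\partial U$, and integrating the second formula gives the inequality.
\end{proof}

Next we introduce our parameters. Let $a=(0,0,1)$, $e(\varphi)=(\cos\varphi,\sin\varphi,0)$ and $z=\langle\psi,a\rangle$. Wherever $N\neq\pm a$, we define $\varphi\in\R/2\pi\Z$ and $q\in\R$ by
\begin{equation}\label{normal}
N=\frac{e(\varphi)-q\,a}{\sqrt{1+q^2}}.
\end{equation}
The following is a form of the classical partial Legendre transform (see \cite{Sch}).

\begin{lemma}\label{lemleg}
Wherever $N\neq\pm a$, the functions $(\varphi,z)$ are local coordinates. In these coordinates $\psi_\varphi=R\,e'(\varphi)$ for a positive function $R$. If $\mu=(1+q^2)^2$ and $G(q)=q/\sqrt{1+q^2}$, then
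\begin{equation}\label{forms}
II=\frac{R}{\sqrt{1+q^2}}\,(d\varphi^2+\mu\,dz^2),\qquad dA=-\big(G(q)\big)_z\,d\varphi\,dz,
\end{equation}
and
\begin{equation}\label{eqR}
R_{zz}+(\mu R)_{\varphi\varphi}+\mu R=0.
\end{equation}
\end{lemma}

\begin{proof}
The level curves of $z$ are regular and tangent to $e'(\varphi)$. If $d\psi(T)=e'(\varphi)$, then $0<II(T,T)=d\varphi(T)/\sqrt{1+q^2}$. So $(\varphi,z)$ are local coordinates.

Put $h=\langle\psi,e(\varphi)\rangle$. From $\langle d\psi,N\rangle=0$ we get $\langle d\psi,e\rangle=q\,dz$. Hence $h_z=q$, $h_\varphi=\langle\psi,e'\rangle$ and $\psi=h\,e+h_\varphi e'+z\,a$. It follows that $\psi_\varphi=R\,e'$ with $R=h+h_{\varphi\varphi}$, and that
$$II=\frac{R\,d\varphi^2-h_{zz}\,dz^2}{\sqrt{1+q^2}},\qquad \det g=R^2(1+q^2).$$
Thus $R>0$, and $K=1$ reads $h_{zz}=-\mu R$. This gives \eqref{forms}. Applying $1+\partial_\varphi^2$ to $h_{zz}=-\mu R$ gives \eqref{eqR}.
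\end{proof}

When $N$ is almost horizontal, $(\varphi,z)$ are almost conformal for $II$, and \eqref{eqR} is close to $\Delta R+R=0$. This is the linearization of the sinh-Gordon equation at zero, and $R$ plays the role of the function $\omega$ of \cite[Section 5]{GJM}.

For $\ell>0$, consider the slit strip
$$D(\ell)=\{(\varphi,z)\in\R^2:|z|<\ell\}\setminus\{(\varphi,0):|\varphi|\geq\pi/2\}.$$
Two strips joined by a window have an eigenvalue below the spectrum of each strip, a fact well known in the theory of waveguides \cite{ESTV}. We need the following quantitative consequence.

\begin{lemma}\label{lemspec}
Let $L=9\pi/10$. There is $\eta_0>0$ such that, if $\mu$ is a smooth function on $D(L)$ with $|\mu-1|\leq\eta_0$, then \eqref{eqR} has no positive smooth solution on $D(L)$.
\end{lemma}

\begin{proof}
Let $\chi_1(\varphi)=\min\{1,\exp(\pi/2-|\varphi|)\}$. Let $\chi_2(\varphi)=\cos\varphi$ for $|\varphi|\leq\pi/2$, and $\chi_2=0$ elsewhere. With $y=\frac{10}{9}|z|$, the function
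$$u=\chi_1(\varphi)\sin y+2\chi_2(\varphi)\cos(y/2)$$
belongs to $H^1_0(D(L))$. Integrating over $(\varphi,y)\in\R\times(0,\pi)$, we find
\begin{align*}
\textstyle\int u^2&=\tfrac{\pi(\pi+1)}{2}+\pi^2+\tfrac{32}{3}>27,\\
\textstyle\int u_\varphi^2&=\tfrac{\pi}{2}+\pi^2<11.5,\\
\textstyle\int u_y^2&=\tfrac{\pi(\pi+1)}{2}+\tfrac{\pi^2}{4}+\tfrac83<11.7 .
\end{align*}
Since $11.5+\frac{100}{81}\cdot 11.7<26$, the Rayleigh quotient of $u$ is less than one. Hence there is a smooth bounded domain $D'$, with closure in $D(L)$, whose first Dirichlet eigenvalue $\lambda$ is less than one.

Let $u_1>0$ be the first eigenfunction of $D'$. Fix $\kappa\in(1,1/\lambda)$ and put $\zeta=u_1^\kappa$. By the Hopf lemma, $\nabla u_1\neq0$ on $\partial D'$. So there are constants $C_1,C_2>0$ such that, in $D'$,
$$\Delta\zeta+\zeta=u_1^{\kappa-2}\big(\kappa(\kappa-1)|\nabla u_1|^2+(1-\kappa\lambda)u_1^2\big)\geq C_1u_1^{\kappa-2}$$
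and $|\zeta_{\varphi\varphi}+\zeta|\leq C_2u_1^{\kappa-2}$. For $\eta_0=C_1/(2C_2)$ we obtain $\zeta_{zz}+\mu(\zeta_{\varphi\varphi}+\zeta)>0$ in $D'$.

The function $\zeta$ and its gradient vanish on $\partial D'$, and its second derivatives are integrable. Multiplying \eqref{eqR} by $\zeta$ and integrating by parts gives
$$\int_{D'}R\,\big(\zeta_{zz}+\mu(\zeta_{\varphi\varphi}+\zeta)\big)=0 .$$
This is impossible if $R>0$.
\end{proof}

\section{An isolated singularity between two thin tubes}\label{sectube}

In this section we prove Theorem \ref{th2}. We first make its hypothesis precise.

\begin{definition}\label{deftube}
We call $X$ an \emph{$\ep$-thin double tube} if $X=T_+\cup C\cup T_-$, where:
\begin{enumerate}
\item The tubes $T_\pm$ are disjoint, and are isometric to $[0,3]\times\R/2\pi\Z$ with the metrics
$$ds^2+w_\pm^2\sin^2(\sigma_\pm+s)\,dt^2,\qquad w_\pm>0,\quad 0<\sigma_\pm<\pi-3.$$
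\item The core $C$ is a compact connected subsurface with $p$ in its interior. It meets each tube exactly along the circle $s=0$, and $\partial X$ consists of the two circles $s=3$.
\item $\operatorname{diam} C\leq\ep$ and $\Area(X)\leq\ep$.
\end{enumerate}
\end{definition}

The topology of $C$ and the cone angle at $p$ are arbitrary. From now on we change the sign of $s$ on $T_-$ and put $s=0$ on $C$, so that $s:X\to[-3,3]$ is continuous. By the area bound, the circles $s={\rm const.}\neq 0$ have length at most $\ep$. Hence
\begin{equation}\label{dist}
d(x,y)\leq|s(x)-s(y)|+2\ep\qquad\text{for all }x,y\in X.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th2}]
Suppose that there are $\ep_k$-thin double tubes $X_k$, with $\ep_k\to0$, and isometric immersions $\psi_k$ of their regular parts. We pass to subsequences freely, and omit the index $k$ when it is large and fixed. By \eqref{dist} and the Arzel\`a-Ascoli argument, we may assume that
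$$\sup_{X_k}|\psi_k-c\circ s|\to0$$
for a $1$-Lipschitz curve $c:[-3,3]\to\R^3$ with $c(0)=0$.

\begin{claim}\label{cl1}
There are unit vectors $v_\pm$ such that $c(\pm s)=s\,v_\pm$ for $0\leq s\leq3$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl1}]
It is enough to consider $[0,3]$. Let $0<s_1<s_0<s_2<3$, and suppose that $c(s_0)$ is not on the segment from $c(s_1)$ to $c(s_2)$. Then there are $\delta>0$ and a non-empty open set $O\subset\S^2$ such that
$$\langle c(s_0),\xi\rangle>\langle c(s_i),\xi\rangle+\delta\qquad\text{for }\xi\in O,\ i=1,2.$$
For large $k$ and every $\xi\in O$, the function $\langle\psi_k,\xi\rangle$ has an interior maximum on $\{s_1\leq s\leq s_2\}$, where $N_k=\pm\xi$. This gives $\Area(O)\leq2\ep_k$, which is false for large $k$. Hence $c$ runs monotonically along the segment from $0$ to $c(3)$.

It remains to see that $|c'|=1$ almost everywhere. For this we apply the maximum principle to the squared distance, in the classical way. Fix $s_0\in(0,3)$ and $\lambda\in(0,1)$. Take $\delta<1-\lambda$ so small that $I=[s_0-\delta,s_0+\delta]\subset(0,3)$ and $\delta\,|\cot(\sigma+s)|\leq1$ for all $s\in I$ and $\sigma\in(0,\pi-3)$.

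Suppose that $|c(s_0\pm\delta)-c(s_0)|^2<\lambda\delta^2$ for both signs. Then, for large $k$, the function
$$|\psi-c(s_0)|^2-\lambda(s-s_0)^2$$
is negative on the boundary of $\{s\in I\}$ and non-negative on $\{s=s_0\}$. So it has an interior maximum. Since $\nabla^2s=\cot(\sigma_++s)(g-ds^2)$, at this maximum
$$g-\langle\psi-c(s_0),N\rangle\,II\leq\lambda\big(ds^2+(s-s_0)\nabla^2s\big)\leq\lambda g.$$
Thus $\langle\psi-c(s_0),N\rangle\,II\geq(1-\lambda)g$. Taking determinants, $|\psi-c(s_0)|\geq1-\lambda$ at that point. But $|\psi_k-c(s_0)|\leq\delta+o(1)$ on $\{s\in I\}$, a contradiction.

Consequently $|c'(s_0)|^2\geq\lambda$ whenever the derivative exists. Letting $\lambda\to1$ proves the claim.
\end{proof}

\begin{claim}\label{cl2}
Let $x_k$ be regular points of $X_k$ with $s(x_k)\to s_0\in(-3,3)$ and $N_k(x_k)\to\nu$. Then $\nu\perp v_+$ if $s_0>0$, and $\nu\perp v_-$ if $s_0<0$. If $s_0=0$, then $\nu$ is orthogonal to at least one of $v_\pm$.
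\end{claim}

\begin{proof}[Proof of Claim \ref{cl2}]
Take $0<\delta<3-|s_0|$, with $\delta<|s_0|$ if $s_0\neq0$. Apply Lemma \ref{lemlift} to $U=\{|s-s_0|<\delta\}$. As $\ep_k\to0$, we can let $\tau_0\to0$. We get $\langle c(s_0\pm\delta)-c(s_0),\nu\rangle=0$ for one of the two signs, and Claim \ref{cl1} gives the result.
\end{proof}

We now choose the vertical direction. Put
$$a=v_+\quad\text{if }v_+=v_-,\qquad\qquad a=\frac{v_+-v_-}{|v_+-v_-|}\quad\text{otherwise},$$
and rotate $\R^3$ so that $a=(0,0,1)$. In both cases $|\langle v_\pm,a\rangle|=\beta$ for some $\beta\in(0,1]$. So the height functions $z=\langle\psi_k,a\rangle$ satisfy $|z|-\beta|s|\to0$ uniformly. With $L=9\pi/10<2.9$, define
$$W=\{x\in X:|z(x)|<\beta L\}.$$
For large $k$ we have $\overline W\subset\{|s|<2.9\}$. By Claim \ref{cl2}, at the regular points of $\{|s|\leq2.9\}$ the normal $N_k$ stays away from $\pm a$, uniformly in $k$. Hence $z$ has no critical points there, Lemma \ref{lemleg} applies on $W\setminus\{p\}$, and $q$ is uniformly bounded.

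\begin{claim}\label{cl3}
$v_+\neq v_-$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl3}]
Otherwise $\beta=1$ and $z-|s|\to0$ uniformly. As $z(p)=0$, every minimum point of $z$ lies in $\{|s|<2.9\}$, and so it must be $p$. Thus $z:W\setminus\{p\}\to(0,L)$ is a proper submersion, hence a trivial fibration.

Every component of $W\setminus\{p\}$ contains points where $z$ is arbitrarily small, so it accumulates at $p$. Since $p$ has a connected punctured neighborhood in $W$, it follows that $W\setminus\{p\}$ is connected. So the fibers are connected too. However, the fiber $z=1$ meets both tubes and misses the core. This is a contradiction.
\end{proof}

We can therefore write
\begin{equation}\label{vpm}
v_\pm=v_0\pm\beta a,\qquad v_0\perp a,
\end{equation}
and $z-\beta s\to0$ uniformly. The next claim opens up the singular point.

\begin{claim}\label{cl4}
After a rotation of $\psi$ around the vertical axis, there is a smooth map $Y:D(\beta L)\to W\setminus\{p\}$ such that the point $Y(\varphi,z)$ has coordinates $(\varphi \bmod 2\pi,\,z)$.
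\end{claim}

\begin{proof}[Proof of Claim \ref{cl4}]
The function $z$ takes both signs on the connected set $X\setminus\{p\}$. Let $\Gamma$ be a component of the non-empty curve $\{z=0\}\setminus\{p\}$. By Lemma \ref{lemleg}, we can parametrize $\Gamma$ by a real determination of $\varphi$, which varies in an open interval $J$.

We show that $J$ has length greater than $\pi$. If $\Gamma$ is a closed curve, then $J=\R$. Otherwise both ends of $\Gamma$ converge to $p$, because $\{z=0\}$ is compact. Suppose that $J$ has length at most $\pi$, and let $\varphi_0$ be its midpoint. Then
$$\langle\psi,e'(\varphi_0)\rangle_\varphi=R\cos(\varphi-\varphi_0)>0\qquad\text{on }J.$$
This is impossible, since $\psi$ tends to $0$ at both ends.

After a rotation we may thus assume that $[-\pi/2,\pi/2]\subset J$. The corresponding arc of $\Gamma$ extends to a smooth section $Y_0$ of the local diffeomorphism $(\varphi,z)$ over a rectangle $[-\pi/2,\pi/2]\times(-\delta,\delta)$.

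On the other hand, the map
$$(\varphi,z):\{0<z<\beta L\}\longrightarrow(\R/2\pi\Z)\times(0,\beta L)$$
is a proper local diffeomorphism, hence a covering. So $Y_0$ extends from the upper half of the rectangle to the simply connected strip $\R\times(0,\beta L)$. In the same way it extends from the lower half to $\R\times(-\beta L,0)$. Together with $Y_0$, these two extensions define $Y$.
\end{proof}

We may assume that the rotations in Claim \ref{cl4} converge. They only rotate the limit curve $c$, and they do not change $a$, $\beta$ or $z$. Composing with $Y_k$, we regard $q_k$, $R_k$ and $\mu_k$ as functions on $D(\beta L)$.

\begin{claim}\label{cl5}
$v_\pm=\pm a$. In particular, $\beta=1$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl5}]
Put $z_0=\beta L/2$. At the points $Y_k(\varphi,\pm z_0)$ we have $s\to\pm L/2$. By Claim \ref{cl2}, \eqref{normal} and \eqref{vpm},
$$q_k(\varphi,\pm z_0)\to\pm\langle e(\varphi),v_0\rangle/\beta .$$
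The map $Y_k$ is injective on $(-\pi/2,\pi/2)\times[-z_0,z_0]$. So \eqref{forms} gives
$$\int_{-\pi/2}^{\pi/2}\Big(G\big(q_k(\varphi,-z_0)\big)-G\big(q_k(\varphi,z_0)\big)\Big)\,d\varphi\leq\ep_k,$$
and the integrand is positive. By Fatou's lemma, its pointwise limit $-2G(\langle e(\varphi),v_0\rangle/\beta)$ vanishes on $(-\pi/2,\pi/2)$. As $v_0$ is horizontal, $v_0=0$.
\end{proof}

By Claims \ref{cl2} and \ref{cl5}, $\langle N_k,a\rangle\to0$ uniformly on $W\setminus\{p\}$. Hence $\mu_k\to1$ uniformly on $D(L)$. By Lemma \ref{lemleg}, $R_k$ is a positive solution of \eqref{eqR} on $D(L)$. For large $k$ this contradicts Lemma \ref{lemspec}, and Theorem \ref{th2} is proved.
\end{proof}

\begin{remark}
Theorem \ref{th2} fails if the core may contain two cone points. Take a very thin rotational peaked sphere, and its double cover branched at one peak and at a nearby regular point. The regular part of the cover is isometrically immersed in $\R^3$, and it contains two tubes of length $3$ attached to a small core. In this example $v_+=v_-$.
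\end{remark}

\section{Cone metrics with no isometric immersion}\label{secex}

Our examples are doubles of thin spherical polygons with one reflex angle.

\begin{proof}[Proof of Theorem \ref{th1}]
For small $\alpha>0$ put $\delta=1.99\,\alpha$. Define $\ell\in(\pi/2,\pi)$ and $\ep>0$ by
$$\cos\ell=-\frac{\sin(\delta/4)}{\sin(\alpha/2)},\qquad\tan\ep=\sin\ell\,\tan(\alpha/2).$$
As $\alpha\to0$ we have $\ep\to0$ and $\ell\to\arccos(-0.995)\in(3,\pi)$.

Consider the spherical triangle with vertices $o,p,q$, a right angle at $o$, and legs $|op|=\ep$ and $|oq|=\ell$. By Napier's rules, its angles at $q$ and $p$ are $\alpha/2$ and $\pi/2+\delta/4$. Its hypotenuse $d=|pq|$ satisfies $\cos d=\cos\ell\cos\ep$, so $d<\ell$ and $\ell-d\to0$.

Reflecting in the leg $op$ gives an isosceles triangle $\Delta$ with apex $p$ and base vertices $q_\pm$. The double of $\Delta$ is a sphere with a spherical cone metric. Its cone angles are $\alpha$ at $q_\pm$ and $2\pi+\delta$ at $p$, and its area is $2\alpha+\delta$.

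The points of the leg $op$ are at distance between $d$ and $\ell$ from $q$. Hence, in the double, the open balls of radius $d$ around $q_\pm$ are disjoint. In polar coordinates $(r_\pm,t)$ they carry the metric $dr_\pm^2+(\alpha/2\pi)^2\sin^2r_\pm\,dt^2$. For small $\alpha$ we have $d-\ep>3$, and we define
$$T_\pm=\{d-\ep-3\leq r_\pm\leq d-\ep\}.$$
These are tubes as in Definition \ref{deftube}, with $s=d-\ep-r_\pm$ and $\sigma_\pm=\pi-d+\ep$. Let $C$ be the closed region between them. Each point of $C$ is within $\ell-d+\ep$ of one of the two copies of $op$. So $\operatorname{diam}C\leq2(\ell-d+2\ep)$, which tends to zero.

For small $\alpha$, it follows that $X=T_+\cup C\cup T_-$ is an $\ep_0$-thin double tube. By Theorem \ref{th2}, $X\setminus\{p\}$ has no isometric immersion into $\R^3$. This proves the case $n=3$.

For $n>3$, cut off the corner $q_+$ of $\Delta$ along a convex broken geodesic with $n-2$ vertices, contained in $\{r_+<d-\ep-3\}$. The new polygon has $n$ vertices, and all its angles except the one at $p$ are less than $\pi$. Its double has the required cone angles and still contains $X$.
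\end{proof}

\begin{remark}
The hypotheses of Theorem \ref{th2} persist under small changes of the triangle $\Delta$. So the triples of cone angles for which realization fails contain a non-empty open subset of $\R^3$.
\end{remark}

\section{Peaked spheres with the same extrinsic conformal structure}\label{secpeak}

In this section we prove Theorem \ref{th3}. Subsection \ref{sub1} collects known facts and a barrier. In Subsection \ref{sub2} we show that two capacities determine the conformal structure of a symmetric peaked sphere. Subsection \ref{sub3} studies their limits, and Subsection \ref{sub4} finds two surfaces for which both capacities agree.

\subsection{Basic properties of peaked spheres}\label{sub1}

Let $\Sigma$ be a peaked sphere, with position vector $\psi$, outer normal $N$ and mean curvature $H\geq1$. Harmonic functions, the Laplacian $\Delta$ and the Dirichlet integral $\cE(u)=\int|du|^2dA$ will refer to the metric $II$ on the regular part. We use the following facts.

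\begin{enumerate}
\item[(F1)] Every spherical cone metric on $\S^2$ with all angles less than $2\pi$ is the intrinsic metric of a peaked sphere whose peaks are the cone points. Every intrinsic isometry between closed convex surfaces is the restriction of a rigid motion. See \cite{Al,Po} and \cite[Section 4]{GHM}.
\item[(F2)] Areas and intrinsic distances are continuous under Hausdorff convergence of closed convex surfaces \cite{Al}. If peaked spheres converge to a peaked sphere, the convergence is smooth away from the limits of the peaks. This follows from the interior estimates for the Monge-Amp\`ere equation \cite{Po}.
\item[(F3)] The extrinsic conformal structure around a peak is that of an annulus. So the regular part of a peaked sphere with $n$ peaks is conformally a domain bounded by $n$ non-degenerate circles \cite{GHM}; see also \cite[Section 3]{GJM}.
\item[(F4)] At a peak $p$ of angle $\theta$, the outer normals to the support planes form a convex set $\cN(p)\subset\S^2$ of area $2\pi-\theta$ \cite{Al}. Since $\Sigma$ contains no segments, these sets are disjoint, and $N$ maps the regular part diffeomorphically onto their complement.
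\item[(F5)] For every $x_0\in\R^3$ we have $\Delta\psi=-2N$ and $\Delta|\psi-x_0|^2=4H-4\langle\psi-x_0,N\rangle$; see \cite[Section 3]{GHM}.
\item[(F6)] The integral of $H$ over the regular points of $\Sigma$ in a ball of radius $\rho$ is at most $4\pi\rho$. This follows from the monotonicity of total mean curvature under inclusion of convex bodies \cite{Sc}.
\end{enumerate}

By compactness, a convex subset of $\S^2$ of area at least $\kappa>0$ contains a disc of some radius $r(\kappa)>0$. Put $\sigma=\sin r(\kappa)$.

\begin{lemma}\label{lembar}
Let $p$ be a peak of angle at most $2\pi-\kappa$, and let $0<\rho\leq\sigma/2$. Let $u\leq1$ be continuous on the regular part of $\Sigma\cap\{|\psi-p|\leq\rho\}$ and subharmonic in its interior. If $u$ tends to zero at every peak in this ball, then
$$u\leq\frac{2|\psi-p|}{\sigma\rho}.$$
\end{lemma}

\begin{proof}
Let $-\xi$ be the center of a disc of radius $r(\kappa)$ in $\cN(p)$. Then $\langle\psi-p,\xi\rangle\geq\sigma|\psi-p|$ on $\Sigma$. In the given ball, the function $F=\langle\psi-p,\xi\rangle-|\psi-p|^2$ satisfies
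$$\tfrac\sigma2|\psi-p|\leq F\leq|\psi-p|,\qquad\Delta F\leq2-4H+4\rho\leq0,$$
by (F5). The maximum principle gives $u\leq2F/(\sigma\rho)$.
\end{proof}

\subsection{Symmetric peaked spheres and two conformal invariants}\label{sub2}

Put $m=n-1\geq2$ and $\gamma=\pi/m$. Let $T$ be a convex spherical triangle with vertices $o,p,q$ and respective angles $\gamma,A,B$, where $A\leq\gamma$ and $B<\pi$. We also allow two degenerate cases, in which $T$ is a lune with tips $o$ and $p$. In the first one $A=\gamma$ and $q$ is an interior point of a side, so that $B=\pi$. In the second one $A\leq\gamma$ and $q=o$.

Glue $2m$ copies of $T$ cyclically by reflections, alternately along the side $op$ and along the broken line $oq\cup qp$. We obtain a sphere with marked points $o,p,q_1,\dots,q_m$. If $q\neq o$, the total angles at these points are $2\pi,2mA,2B,\dots,2B$. By (F1) this metric is realized by a peaked sphere $\Sigma(T)$, and the reflections are induced by rigid motions.

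We call $T$ \emph{proper} if $q\neq o$, $A<\gamma$ and $B<\pi$. In that case $\Sigma(T)$ has exactly $n$ peaks.

Let $V$ be the interior of the union of the two copies of $T$ that contain $q_1$. Define
\begin{align*}
c(T)&=\inf\{\cE(u): u=1\text{ near }p,\ u=0\text{ near }q_1,\dots,q_m\},\\
b(T)&=\inf\{\cE(u): u=1\text{ near }q_1,\ u\text{ has compact support in }V\}.
\end{align*}
Here $u$ is a Lipschitz function on $\Sigma(T)$, and $b(T)$ is only defined if $q\neq o$. Regular points have zero capacity. So $c(T)=0$ if $A=\gamma$, and $b(T)=0$ if $B=\pi$. In all other cases these numbers are positive by (F3), and they are the energies of the harmonic functions with the corresponding boundary values.

\begin{lemma}\label{leminv}
If $T$ and $T'$ are proper, $b(T)=b(T')$ and $c(T)=c(T')$, then $\Sigma(T)$ and $\Sigma(T')$ have the same extrinsic conformal structure.
\end{lemma}

\begin{proof}
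The reflections preserve $II$. By (F3), the vertices $p$ and $q$ of a copy of $T$ open up into non-degenerate arcs of boundary circles. Hence this copy can be mapped conformally onto a rectangle $[0,1]\times[0,M]$, with $q$ corresponding to the bottom side and $p$ to the top side. We arrange that $qp$ corresponds to the right side and $qo\cup op$ to the left side. Then $o$ goes to a point $(0,y)$ with $0<y<M$.

The minimizer for $c(T)$ is invariant under the reflections, so it is linear on the rectangle. Thus $c(T)=2m/M$. Similarly, $b(T)=2E(M,y)$. Here $E(M,y)$ is the least energy of a function on the rectangle that equals $1$ on the bottom side, and vanishes on the top side and on $\{0\}\times[y,M]$.

The function $E(M,\cdot)$ is non-increasing, and in fact strictly decreasing. Indeed, if $E(M,y)=E(M,y')$ with $y<y'$, the minimizer for $y$ is also the minimizer for $y'$. It then vanishes together with its normal derivative on $\{0\}\times(y,y')$, so it vanishes identically, which is absurd.

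Consequently $b(T)$ and $c(T)$ determine $M$ and $y$. So there is a conformal map between the copies of $T$ and $T'$ that respects the three sides. It extends by reflection to a conformal equivalence between the regular parts of $\Sigma(T)$ and $\Sigma(T')$.
\end{proof}

\subsection{Limits of the invariants}\label{sub3}

We write $T_k\to T$ if the triangles, their sides and their vertices converge in $\S^2$.

\begin{lemma}\label{lemlim}
Let $T_k\to T$, where $q\neq o$ in each $T_k$. Denote by $B_k$ the angle of $T_k$ at $q$.
\begin{enumerate}
\item[(i)] $\limsup c(T_k)\leq c(T)$. If $q\neq o$ in $T$, then $\limsup b(T_k)\leq b(T)$.
\item[(ii)] If $\sup B_k<\pi$, then $c(T_k)\to c(T)$. If in addition $q\neq o$ in $T$, then $b(T_k)\to b(T)$.
\item[(iii)] If $\sup B_k<\pi$ and $q=o$ in $T$, then $b(T_k)\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to argue along subsequences. After rigid motions, we may assume that the surfaces $\Sigma_k=\Sigma(T_k)$ converge, together with the $1$-Lipschitz maps from $T_k$ onto its $2m$ copies. By (F2), the limit carries the metric obtained by gluing $2m$ copies of $T$. In particular it does not lie in a plane, and by (F1) it is $\Sigma=\Sigma(T)$. The marked points converge to the marked points, and the convergence is smooth away from $p,q_1,\dots,q_m$.

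(i) A competitor on $\Sigma$ is constant near $p,q_1,\dots,q_m$. Transplant it to $\Sigma_k$ by radial projection from an interior point of the convex body. For large $k$ it is a competitor on $\Sigma_k$, and the energies converge.

(ii) We need the reverse inequalities. Let $u_k$ be the minimizer for $c(T_k)$, or the minimizer for $b(T_k)$ extended by zero. We have $0\leq u_k\leq1$, and the energies are bounded by (i). So $u_k$ converges weakly in $H^1_{\rm loc}$, away from $p,q_1,\dots,q_m$, to a function $u$ with $\cE(u)\leq\liminf\cE(u_k)$.

Consider first $c$. If $A=\gamma$ there is nothing to prove. If $A<\gamma$, apply Lemma \ref{lembar} to $1-u_k$ at $p$, and to $u_k$ at each $q_j$. The constants do not depend on $k$, even if the points $q_j$ collide, because $u_k$ tends to zero at all of them. Thus $u$ tends to $1$ at $p$ and to $0$ at each $q_j$. Truncating $u$, we get $\cE(u)\geq c(T)$.

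Consider now $b$. The function $u$ vanishes outside $V$, and it tends to $1$ at $q_1$ by Lemma \ref{lembar}. If $A<\gamma$, it tends to $0$ at $p$ by the same lemma, since $u_k$ is subharmonic away from $q_1$. If $A=\gamma$, the point $p$ has zero capacity. In both cases $u$ is a limit in energy of competitors, so $\cE(u)\geq b(T)$.

(iii) By (F4), we may assume that there are two fixed disjoint discs $D_1,D_2\subset\S^2$ such that $D_j\subset\cN(q_j)$ on every $\Sigma_k$. Both discs lie in the set $\cN(o)$ of the limit surface $\Sigma$. By convexity, the arc joining their centers lies in the interior of $\cN(o)$.

Choose a smooth closed $1$-form $\vartheta$ on $\S^2$ minus the two centers, with period one around the first center, which vanishes outside a small neighborhood of this arc. It is bounded outside $D_1\cup D_2$. Let $\vartheta_k=N_k^*\vartheta$.

A support plane of $\Sigma$ with normal in $\cN(o)$ touches $\Sigma$ only at $o$. Hence $\vartheta_k$ is supported in a ball around $o$ of radius $\rho_k\to0$. The trace of $\langle dN,dN\rangle$ with respect to $II$ is $2H$. So, by (F6),
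$$\int|\vartheta_k|^2\,dA\leq C\rho_k$$
with $C$ independent of $k$.

By (F4), $N_k$ maps a small loop around $q_1$ to a Jordan curve that separates $D_1$ from $D_2$. So Stokes' theorem gives $\left|\int du\wedge\vartheta_k\right|=1$ for every competitor $u$ for $b(T_k)$. By the Cauchy-Schwarz inequality, $b(T_k)\geq1/(C\rho_k)$.
\end{proof}

\subsection{Proof of the non-uniqueness theorem}\label{sub4}

We use the Poincar\'e-Miranda theorem \cite{Ku} in the following form. Let $b,c$ be continuous functions on a closed rectangle. Assume that $b-b_*$ has opposite signs on one pair of opposite sides, and that $c-c_*$ has opposite signs on the other pair. Then $(b,c)$ takes the value $(b_*,c_*)$.

We apply this to two families of triangles. In both of them the peak $p$ is almost flat. In the first family the other peaks are not, and in the second one the whole surface is almost round.

\begin{claim}\label{cl6}
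There are $b_*>0$, $c_1>0$ and $a_*<4\pi$ such that, for every $c_*\in(0,c_1)$, some proper triangle $T$ satisfies $b(T)=b_*$, $c(T)=c_*$ and $\Area\Sigma(T)\leq a_*$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl6}]
Let $T(A,B)$ be the triangle with angles $\gamma,A,B$. It exists, and depends continuously on $(A,B)$, near the segment $\{\gamma\}\times(\pi-2\gamma,\pi)$.

As $B\to\pi$, the isosceles triangle $T(\gamma,B)$ converges to a lune, with $q$ at the midpoint of a side. So the positive number $b(T(\gamma,B))$ tends to zero, by Lemma \ref{lemlim}(i). Choose $\pi-2\gamma<B_1<B_2<\pi$ and $b_*$ such that
$$b(T(A,B_2))<b_*<b(T(A,B_1))$$
holds for $A=\gamma$. By Lemma \ref{lemlim}(ii), it also holds for $A\in[\gamma-\delta,\gamma]$ if $\delta>0$ is small, and $b,c$ are continuous on $[\gamma-\delta,\gamma]\times[B_1,B_2]$.

The function $c$ vanishes on the side $A=\gamma$, and it has a positive minimum $c_1$ on the side $A=\gamma-\delta$. So $(b,c)$ takes every value $(b_*,c_*)$ with $0<c_*<c_1$. The corresponding triangle is proper because $c_*>0$. Finally, $\Area\Sigma(T)=2m(\gamma+A+B-\pi)$ is at most $a_*:=4\pi-2m(\pi-B_2)$.
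\end{proof}

\begin{claim}\label{cl7}
There is $c_2>0$ such that, for every $c_*\in(0,c_2)$, some proper triangle $T'$ satisfies $b(T')=b_*$, $c(T')=c_*$ and $\Area\Sigma(T')>a_*$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl7}]
For $(A,t)\in[\gamma/2,\gamma]\times[0,\pi/4]$, take a lune of angle $A$ with tips $p$ and $-p$. Let $q$ be the point on one of its sides at distance $t$ from $-p$. Suppose that $t>0$, and let $o$ move along the other side, from $-p$ to the foot of the perpendicular from $q$. By the sine rule, the angle $\angle poq$ increases from $A$ to $\pi/2$. We stop when it equals $\gamma$, and call the resulting triangle $T'(A,t)$. For $t=0$ we put $o=q=-p$.

The triangle $T'(A,t)$ depends continuously on $(A,t)$. For $A=\gamma$ it is the whole lune, and the corresponding surface is a round sphere. For $A<\gamma$ and $t>0$ it is proper. Indeed, the Gauss-Bonnet formula for the triangle removed from the lune gives
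\begin{equation}\label{angleB}
B\leq\pi-(\gamma-A).
\end{equation}

We now choose the four sides of a rectangle. As $A\to\gamma$, the area of $\Sigma(T'(A,t))$ tends to $4\pi$ uniformly in $t$. Also $b(T'(A,\pi/4))\to0$, by Lemma \ref{lemlim}(i). So we can fix $A_1<\gamma$ such that, for $A\in[A_1,\gamma]$, all these areas exceed $a_*$ and
$$b(T'(A,\pi/4))<b_*.$$
By \eqref{angleB} and Lemma \ref{lemlim}(ii), including the limit $t\to0$,
$$c_2:=\inf_{0<t\leq\pi/4}c(T'(A_1,t))>0.$$
Let $c_*\in(0,c_2)$. By Lemma \ref{lemlim}(i), $c(T'(A,t))\to0$ as $A\to\gamma$, uniformly in $t$. So there is $A_2\in(A_1,\gamma)$ with
$$c(T'(A_2,t))<c_*\qquad\text{for all }t\in(0,\pi/4].$$
Lastly, by \eqref{angleB} and Lemma \ref{lemlim}(iii), there is $t_1\in(0,\pi/4)$ with
$$b(T'(A,t_1))>b_*\qquad\text{for all }A\in[A_1,A_2].$$
On the rectangle $[A_1,A_2]\times[t_1,\pi/4]$ all the triangles are proper, and $b,c$ are continuous by Lemma \ref{lemlim}(ii). The Poincar\'e-Miranda theorem gives the claim.
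\end{proof}

To conclude, take $0<c_*<\min\{c_1,c_2\}$, and let $T$ and $T'$ be given by Claims \ref{cl6} and \ref{cl7}. The peaked spheres $\Sigma(T)$ and $\Sigma(T')$ have exactly $n$ peaks and different areas. By Lemma \ref{leminv}, they have the same extrinsic conformal structure. This proves Theorem \ref{th3}. \hfill$\Box$

\begin{thebibliography}{GJM2}

\bibitem[AS]{AS} A. Alarc\'on, R. Souam, The Minkowski problem, new constant curvature surfaces in $\R^3$, and some applications, \emph{J. Reine Angew. Math.} {\bf 710} (2016), 1--19.

\bibitem[Al]{Al} A. D. Alexandrov, \emph{Selected Works, Part II: Intrinsic Geometry of Convex Surfaces}, Chapman \& Hall/CRC, 2006.

\bibitem[ESTV]{ESTV} P. Exner, P. \v{S}eba, M. Tater, D. Van\v{e}k, Bound states and scattering in quantum waveguides coupled laterally through a boundary window, \emph{J. Math. Phys.} {\bf 37} (1996), 4867--4887.

\bibitem[GHM]{GHM} J. A. G\'alvez, L. Hauswirth, P. Mira, Surfaces of constant curvature in $\R^3$ with isolated singularities, \emph{Adv. Math.} {\bf 241} (2013), 103--126.

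\bibitem[GJM]{GJM} J. A. G\'alvez, A. Jim\'enez, P. Mira, Isolated singularities of graphs in warped products and Monge-Amp\`ere equations, \emph{J. Differential Equations} {\bf 260} (2016), 2163--2189.

\bibitem[GJM2]{GJM2} J. A. G\'alvez, A. Jim\'enez, P. Mira, A classification of isolated singularities of elliptic Monge-Amp\`ere equations in dimension two, \emph{Comm. Pure Appl. Math.} {\bf 68} (2015), 2085--2107.

\bibitem[GR]{GR} M. L. Gromov, V. A. Rokhlin, Embeddings and immersions in Riemannian geometry, \emph{Russian Math. Surveys} {\bf 25} (1970), no. 5, 1--57.

\bibitem[Ku]{Ku} W. Kulpa, The Poincar\'e-Miranda theorem, \emph{Amer. Math. Monthly} {\bf 104} (1997), 545--550.

\bibitem[Po]{Po} A. V. Pogorelov, \emph{Extrinsic Geometry of Convex Surfaces}, Transl. Math. Monographs 35, Amer. Math. Soc., 1973.

\bibitem[Sc]{Sc} R. Schneider, \emph{Convex Bodies: The Brunn-Minkowski Theory}, 2nd ed., Cambridge Univ. Press, 2014.

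\bibitem[Sch]{Sch} F. Schulz, \emph{Regularity Theory for Quasilinear Elliptic Systems and Monge-Amp\`ere Equations in Two Dimensions}, Lecture Notes in Math. 1445, Springer, 1990.

\bibitem[We1]{We1} Z. Wei, Isometric immersions of constant curvature one metrics on the 2-sphere with two conical singularities into Euclidean 3-space: a partial solution to the G\'alvez-Hauswirth-Mira problem, arXiv:2502.13748.

\bibitem[We2]{We2} Z. Wei, Classification of isometric immersions of spherical and HCMU footballs into $\mathbb{E}^3$, arXiv:2610.25232.

\end{thebibliography}

\end{document}
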